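\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

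\title[Hausdorffness for coinvariants of Schwartz spaces]
{A short proof of Hausdorffness for Lie algebra coinvariants of Schwartz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an action of an algebraic group on a smooth variety and on a vector
bundle over it, defined over $\R$ and with finitely many complex orbits on the
variety. Aizenbud, Gourevitch, Kr\"otz and Liu proved that the Lie algebra
coinvariants of the space of Schwartz sections, twisted by a tempered
character, form a finite-dimensional Hausdorff space.

We give a short proof. The contribution of each orbit is a quotient of the
cokernel of a holonomic system acting on formal power series on a transversal
slice. The argument uses no higher homology and no prior knowledge of invariant
distributions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of the main theorem of
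\cite{AGKL}.

That theorem is motivated by the comparison conjecture. Let $\pi$ be a
Casselman--Wallach representation of a real reductive group, $\pi^{HC}$ its
Harish-Chandra module, and $\fh$ a subalgebra of the Lie algebra of the group.
One asks when the map $\oH_p(\fh,\pi^{HC})\to\oH_p(\fh,\pi)$ is bijective. For
$p=0$ this becomes a question of automatic continuity of invariant functionals,
once $\oH_0(\fh,\pi)=\pi/\fh\pi$ is known to be finite-dimensional and
separated (that is, Hausdorff). In \cite[\S 4]{AGKL} these two properties are
derived, for suitable $\fh$, from a geometric statement, which we now recall.

Let $\bH$ be an algebraic group, $\bX$ a smooth $\bH$-variety, and $\cE$ an
$\bH$-equivariant algebraic vector bundle on $\bX$, all defined over $\R$. Put
$H=\bH(\R)$, $X=\bX(\R)$ and $\fh=\operatorname{Lie}H$. Write $\Sc(X,\cE)$ for
the Fr\'echet space of complex-valued Schwartz sections of $\cE$. A continuous
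character $\chi:H\to\C^\times$ is called \emph{tempered} if it is a tempered
function on $H$.

\begin{introtheorem}[See \S\ref{sec:proof}]\label{thm:main}
Assume that $\bH(\C)$ has finitely many orbits on $\bX(\C)$. Then for every
tempered character $\chi$ of $H$ the space $\oH_0(\fh,\Sc(X,\cE)\otimes\chi)$
is finite-dimensional and separated.
\end{introtheorem}

\begin{remark*}
This is \cite[Theorem C]{AGKL}, with the hypothesis as corrected in the erratum
to that paper. It is not enough to assume that $H$ has finitely many orbits on
$X$. Tauchi \cite{Tau} found such actions on real projective spaces for which
the space of invariant distributions is infinite-dimensional.
\end{remark*}

The proof in \cite{AGKL} is the only one we know in this generality. It has
four main ingredients.
\begin{enumerate}[(a)]
\item Finite-dimensionality of the homology in all degrees for a transitive
action, obtained from the relative de Rham theorem for Schwartz functions by
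two homological inductions.
\item A version of Borel's lemma along an orbit, with its filtration by
symmetric powers of the conormal bundle.
\item Grothendieck's Mittag-Leffler criterion for interchanging homology and
inverse limits.
\item Finite-dimensionality of the space of equivariant tempered distributions
\cite[Theorem D]{AGM}, which rests on a theorem of Bernstein and Kashiwara.
\end{enumerate}
Related later results of Chen and Sun \cite{CS} and of Bao and Chen \cite{BC}
treat Schwartz homology in all degrees, under other hypotheses.

We use none of (a)--(d). Besides the basic properties of Schwartz spaces listed
in Theorem \ref{thm:Sc}, we need the open mapping theorem, Stokes' formula, the
classical lemma of Borel at one point, and the fact that holonomic
$\cD$-modules have finite length. For tempered characters, (d) becomes a
consequence of the proof.

The techniques themselves are not new. The passage through the orbits, and the
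deduction of closedness from finite codimension, are as in \cite{AGKL}. Borel's
lemma was applied to such questions already in \cite{CHM,AGST}. Integrating
along the fibres of $H\times(\text{slice})\to X$ and taking radial parts of
operators is Harish-Chandra's method of descent \cite{HC}; see \cite{AGHC} for
a version for Schwartz functions and \cite{Sak} for a formulation in terms of
stacks. That finitely many orbits give a holonomic system is well known, and is
also the basis of (d). Lemma \ref{lem:formal} is a standard statement of a kind
that goes back to Kashiwara \cite{Kas}. Our contribution is the observation
that descent, applied directly to the possibly non-separated space of
coinvariants, reduces the whole theorem to that lemma.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we state the facts on Fr\'echet spaces and Schwartz spaces
that we use, and prove the lemma on formal power series.

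In \S\ref{sec:proof} we prove Theorem \ref{thm:main}. Here is the idea. Take a
small ball $B$ transversal to an orbit at a point $z$. Schwartz sections near
the orbit lift to $H\times B$. Integration over $H$ turns them, modulo the
action of $\fh$, into functions on $B$. Functions that are flat at $z$ give
Schwartz sections on the union of the orbits of larger dimension, so only the
Taylor series at $z$ matters. By Stokes' formula, each invariant vector field
along the fibres of $H\times B\to X$ gives relations among these series. The
relations form a holonomic system, and so leave a finite-dimensional quotient.

For example, let $\R$ act on $\mathbb{P}^1(\R)$ by translations, with $\cE$ and
$\chi$ trivial. For $z=\infty$, with local coordinate $y$, the quotient is
$\C[[y]]/y^2\partial_y\C[[y]]$, of dimension two.

In \S\ref{sec:char}, which is not needed for Theorem \ref{thm:main}, we note
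that the dimension is bounded independently of $\chi$. We also show that for
linear $\bH$ the temperedness assumption can be dropped, a point left open in
the introduction of \cite{AGKL}.

\section{Preliminaries}\label{sec:prel}

\subsection{Fr\'echet spaces}

\begin{lemma}[{cf.\ \cite[Lemma A.1]{CHM}}]\label{lem:closed}
Let $u:E\to F$ be a continuous linear map of Fr\'echet spaces. If $u(E)$ has
finite codimension, then it is closed.
\end{lemma}

\begin{proof}
Let $F_0$ be a complement of $u(E)$. The continuous bijection
$(E/\ker u)\oplus F_0\to F$ is a homeomorphism by the open mapping theorem.
\end{proof}

\subsection{Schwartz spaces}
Open subsets of Nash manifolds are understood to be semi-algebraic. A
\emph{cell} is an open subset that is Nash diffeomorphic to a Euclidean space.
A section is \emph{flat} at a point if its Taylor series there is zero.

\begin{theorem}\label{thm:Sc}
Let $M$ be a Nash manifold and $\cF$ a Nash bundle on it.
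\begin{enumerate}
\item\label{it:basic} The space $\Sc(M,\cF)$ is Fr\'echet, and is stable under
multiplication by tempered functions, in particular by Nash functions. The
space $\Sc(\R^n)$ is the classical Schwartz space \cite[\S\S 4--5]{AGSc}.
\item\label{it:open} For $U\subset M$ open, extension by zero identifies
$\Sc(U,\cF)$ with the space of elements of $\Sc(M,\cF)$ that are flat at all
points of $M\setminus U$ \cite[Theorem 5.4.3]{AGSc}.
\item\label{it:cover} If $M=\bigcup U_j$ is a finite open cover, then
$\Sc(M,\cF)=\sum\Sc(U_j,\cF)$ \cite[\S 5]{AGSc}.
\item\label{it:cells} $M$ is a finite union of cells \cite[I.5.12]{Shi}.
\item\label{it:push} Let $a:M'\to M$ be a surjective Nash submersion, and let
$\operatorname{Dens}_a$ be the bundle of densities along its fibres.
Integration along the fibres is a continuous surjection
$\Sc(M',a^*\cF\otimes\operatorname{Dens}_a)\to\Sc(M,\cF)$
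\cite[Theorem B.2.4]{AGHC}.
\end{enumerate}
\end{theorem}

By \emph{Borel's lemma} we mean the classical fact that every formal power
series is the Taylor series at $0$ of a function in $C_c^\infty(\R^n)$.

\subsection{Holonomic systems and formal power series}
Let $\bY$ be a smooth connected affine complex variety of dimension $c$, and
let $\cD$ be its ring of algebraic differential operators. A finitely generated
$\cD$-module is \emph{holonomic} if its characteristic variety in $T^*\bY$ has
dimension at most $c$. Such a module has finite length
\cite[Proposition 3.1.2]{HTT}.

Fix $z\in\bY$, and let $\hO\cong\C[[y_1,\dots,y_c]]$ be the completed local
ring at $z$. Let $\Delta$ be the space of linear functionals on $\hO$ that
vanish on some power of the maximal ideal. It is a right $\cD$-module under
composition, namely the module of derivatives of the delta function at $z$. It
is simple, and its endomorphisms are scalars \cite[\S 1.6]{HTT}.

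\begin{lemma}\label{lem:formal}
For $1\le i\le m$ let $P_i$ be the sum of an algebraic vector field $v_i$ on
$\bY$ and an $r\times r$ matrix of regular functions. Assume that
$$\Lambda:=\{(y,\tau)\in T^*\bY\mid \tau(v_i(y))=0\text{ for all }i\}$$
has dimension at most $c$. Then $\hO^r/\sum_iP_i\hO^r$ is finite-dimensional.
\end{lemma}

\begin{proof}
Consider the right $\cD$-module $\cM=\cD^r/\sum_iP_i\cD^r$, filtered by order.
The symbols of the $v_i$ annihilate the generators of $\gr\cM$, so the
characteristic variety of $\cM$ lies in $\Lambda$. Thus $\cM$ has finite
length, and this length bounds the dimension of
$$\Hom_\cD(\cM,\Delta)=\ker\big(\Delta^r\to(\Delta^r)^m,\
u\mapsto(u\circ P_i)_i\big).$$
The full linear dual of $\Delta$ is $\hO$, and the transpose of the displayed
map is $(f_i)_i\mapsto\sum_iP_if_i$. Since linear duality is exact,
$\hO^r/\sum_iP_i\hO^r$ is the dual of $\Hom_\cD(\cM,\Delta)$.
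\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $V=\Sc(X,\cE)\otimes\chi$. The twist changes only the action, so we regard
$\Sc(U,\cE)$ as a subspace of $V$ for each open $U\subset X$. For $x\in X$ let
$\fh x\subset T_xX$ be the tangent space to the orbit of $x$. The sets
$$X_d:=\{x\in X\mid \dim\fh x\ge d\}$$
are open and $H$-invariant.

\subsection{Neighbourhood of one orbit}
In this subsection we prove the following local statement.

\begin{prop}\label{prop:local}
Let $z\in X$ and $d=\dim\fh z$. There is an $H$-invariant open neighbourhood
$W$ of $z$ such that $\Sc(W,\cE)$ has finite-dimensional image in
$$Q:=V/\big(\fh V+\Sc(X_{d+1},\cE)\big).$$
\end{prop}

We need a form of the Poincar\'e lemma in top degree. Let $H$ act on
$H\times\R^c$ by left translation in the first factor. Fix a left Haar measure
$dh$ on $H$ and put
$$I\Phi(y):=\int_H\Phi(h,y)\,\chi(h)^{-1}dh.$$

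\begin{lemma}\label{lem:Poincare}
Let $\Omega\subset H$ be a cell. Then $I$ maps $\Sc(\Omega\times\R^c)$ to
$\Sc(\R^c)$, and its kernel there lies in
$\fh\big(\Sc(\Omega\times\R^c)\otimes\chi\big)$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $\R^n$, with coordinates $x_1,\dots,x_n$. The functions
$\chi(h)$ and $\chi(h)^{-1}=\chi(h^{-1})$ are tempered, and $dh$ is a positive
Nash multiple of $|dx|$. Hence $\Phi\mapsto\Phi\chi^{-1}dh$ identifies
$\Sc(\Omega\times\R^c)\otimes\chi$ with the space of densities
$\phi(x,y)|dx|$ with $\phi\in\Sc(\R^n\times\R^c)$. The map $I$ becomes
integration in $x$, and $\fh$ acts by Lie derivatives along the right-invariant
vector fields.

Let $\xi_1,\dots,\xi_n$ be a basis of these fields, and write
$\partial/\partial x_k=\sum_jb_{kj}\xi_j$ with $b_{kj}$ Nash functions on
$\Omega$. For densities one has $L_{b\xi}\mu=L_\xi(b\mu)$, so
$$\frac{\partial\phi}{\partial x_k}\,|dx|
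=\sum_jL_{\xi_j}\big(b_{kj}\phi\,|dx|\big).$$
It therefore suffices to show that if $\int\phi\,dx=0$, then
$\phi=\sum_k\partial\phi_k/\partial x_k$ with Schwartz functions $\phi_k$. Take
$\theta\in C_c^\infty(\R)$ of integral $1$. The function
$\phi-\theta(x_1)\int\phi\,dx_1$ has zero integral in $x_1$, and so has a
Schwartz primitive in $x_1$. Now apply induction on $n$ to $\int\phi\,dx_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
\emph{Step 1. The slice.}
Choose a smooth connected affine locally closed subvariety $\bY\subset\bX$
through $z$, defined over $\R$, whose tangent space at $z$ is a complement of
$\fh z$. (It can be cut out near $z$ by $d$ regular functions.) Let
$c=\dim\bY$. After shrinking $\bY$ around $z$, the map
\begin{equation}\label{eq:transv}
\fh_\C\oplus T_y\bY\to T_y\bX,\qquad(\alpha,v)\mapsto\alpha y+v,
\end{equation}
is onto for all $y\in\bY(\C)$. Its kernels then form a vector bundle on $\bY$.
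Shrinking again, we choose over $\R$ an algebraic frame
$(\alpha_i,v_i)_{i=1}^m$ of this bundle and a trivialization of $\cE|_\bY$. Let
$r$ be the rank of $\cE|_\bY$.

Since \eqref{eq:transv} is onto, $\bY$ is transversal to every complex orbit
$O$. Hence $O\cap\bY$ is empty or smooth of dimension $\dim O-d$. Its tangent
space at $y$ is $\fh_\C y\cap T_y\bY$, which is the span of the $v_i(y)$. As
there are finitely many complex orbits, two things follow.
\begin{itemize}
\item The set $\Lambda$ of Lemma \ref{lem:formal} is the finite union of the
conormal bundles of the varieties $O\cap\bY$ in $\bY$. So $\dim\Lambda=c$.
\item Only finitely many points of $\bY$ lie on orbits of dimension at most
$d$. So a small coordinate ball $B\subset\bY(\R)$ around $z$ is a cell with
$B\setminus\{z\}\subset X_{d+1}$.
\end{itemize}
The action map $a:H\times B\to X$ is a submersion, by \eqref{eq:transv}. Let
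$W$ be its image.

\smallskip
\emph{Step 2. Integration along the fibres of $a$.}
The vector fields
$$\eta_i(h,y):=(h\alpha_i(y),v_i(y))$$
on $\bH\times\bY$ are algebraic and $\bH$-invariant, and form a frame of the
tangent bundle along the fibres of the action map. Let $\omega$ be the volume
form along the fibres with $\omega(\eta_1,\dots,\eta_m)=1$. Using the
trivialization of $\cE|_\bY$, define
$$A:\Sc(H\times B)^r\otimes\chi\to V,\qquad
A\Phi(x):=\int_{a^{-1}(x)}h\cdot\Phi(h,y)\,|\omega|.$$
This map commutes with $H$. By Theorem \ref{thm:Sc}\eqref{it:push} it is
continuous, so it commutes with $\fh$, and
\begin{equation}\label{eq:image}
A\big(\Sc(H\times B)^r\big)=\Sc(W,\cE),\qquad
A\big(\Sc(H\times(B\setminus\{z\}))^r\big)\subset\Sc(X_{d+1},\cE).
\end{equation}

On the fibre over $x$, the form $h\cdot\Phi\,\omega$ takes values in the fixed
vector space $\cE_x$. We can therefore define operators $D_i$ by
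$$L_{\eta_i}(h\cdot\Phi\,\omega)=h\cdot(D_i\Phi)\,\omega.$$
By the Leibniz rule, $D_i=\eta_i+C_i$ for an $r\times r$ matrix of functions
$C_i$. Since $\eta_i$, $\omega$ and the action on $\cE$ are algebraic, $C_i$ is
regular on $\bH\times\bY$. Since $D_i$ is $\bH$-invariant, $C_i$ depends only
on $y$. Stokes' formula on each fibre gives
\begin{equation}\label{eq:Stokes}
AD_i\Phi=0\qquad\text{for }\Phi\in C_c^\infty(H\times B)^r.
\end{equation}

\smallskip
\emph{Step 3. Integration over $H$.}
Identify $B$ with $\R^c$, and apply $I$ to vector-valued functions
componentwise. Each right translation multiplies $\chi^{-1}dh$ by a constant.
Differentiating, we get a linear form $\lambda:\fh\to\C$ with
$I(\alpha\Phi)=\lambda(\alpha)I\Phi$, where $\alpha\in\fh$ acts as a
left-invariant vector field and $\Phi$ has compact support. Consequently, on
$C_c^\infty(H\times B)^r$ we have
\begin{equation}\label{eq:radial}
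ID_i=P_iI,\qquad\text{where }P_i:=v_i+C_i+\lambda(\alpha_i).
\end{equation}
By Step 1, Lemma \ref{lem:formal} applies to the operators $P_i$.

\smallskip
\emph{Step 4. Taylor series.}
Fix a cell $\Omega\subset H$ and $\rho\in C_c^\infty(\Omega)$ with
$\int\rho\chi^{-1}dh=1$. Denote classes in $Q$ by square brackets, and define
$$R:\Sc(B)^r\to Q,\qquad R\psi:=[A(\rho\otimes\psi)].$$
For $\Phi\in\Sc(\Omega\times B)^r$, the difference $\Phi-\rho\otimes I\Phi$
lies in $\ker I$. By Lemma \ref{lem:Poincare}, $A$ maps it into $\fh V$. Thus
\begin{equation}\label{eq:descent}
[A\Phi]=RI\Phi.
\end{equation}

If $\psi$ is flat at $z$, then $\rho\otimes\psi$ is flat on $H\times\{z\}$, and
so $R\psi=0$ by Theorem \ref{thm:Sc}\eqref{it:open} and \eqref{eq:image}. If
$\psi\in C_c^\infty(B)^r$, then \eqref{eq:radial}, \eqref{eq:descent} and
\eqref{eq:Stokes} give
$$RP_i\psi=RID_i(\rho\otimes\psi)=[AD_i(\rho\otimes\psi)]=0.$$
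By Borel's lemma, Taylor expansion at $z$ maps $C_c^\infty(B)^r$ onto $\hO^r$,
and it commutes with the $P_i$. So the first vanishing shows that $R$ factors
through a linear map $\hO^r\to Q$, and the second shows that this map kills
$\sum_iP_i\hO^r$. By Lemma \ref{lem:formal}, $R$ has finite rank.

By \eqref{eq:descent}, the image of $A(\Sc(\Omega\times B)^r)$ in $Q$ is
therefore finite-dimensional. Finitely many cells $\Omega$ cover $H$, and the
corresponding spaces $A(\Sc(\Omega\times B)^r)$ span $\Sc(W,\cE)$, by Theorem
\ref{thm:Sc}\eqref{it:cover},\eqref{it:cells} and \eqref{eq:image}.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The real points of a complex orbit form a semi-algebraic manifold, in which
every $H$-orbit is open. This manifold has finitely many connected components.
Hence $H$ has finitely many orbits on $X$.

Fix $d$. The set $X_d$ is covered by $X_{d+1}$ and finitely many of the sets
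$W$ of Proposition \ref{prop:local}, one for each orbit of dimension $d$. By
that proposition and Theorem \ref{thm:Sc}\eqref{it:cover}, the space
$\fh V+\Sc(X_{d+1},\cE)$ has finite codimension in $\fh V+\Sc(X_d,\cE)$. Since
$X_0=X$, and $X_d$ is empty for $d>\dim H$, the space $\fh V$ has finite
codimension in $V$. It is closed by Lemma \ref{lem:closed}, applied to the
action map $\fh\otimes V\to V$.
\end{proof}

\section{Dependence on the character}\label{sec:char}

We keep the assumption on the complex orbits and the notation of
\S\ref{sec:proof}.

\subsection{A uniform bound}

\begin{prop}
The dimension of $V/\fh V$ is bounded independently of the tempered character
$\chi$.
\end{prop}

\begin{proof}
The slices, the cells and the fields $v_i$ can be chosen independently of
$\chi$. The rank of each map $R$ is at most the length of the module $\cM$ from
the proof of Lemma \ref{lem:formal}. This length is at most the sum of the
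multiplicities of $\gr\cM$ along the components of its support
\cite[proof of Proposition 3.1.2]{HTT}. Now $\gr\cM$ is a quotient of
$\big(\C[T^*\bY]/(v_1,\dots,v_m)\big)^r$, and the multiplicities of this module
along the components of $\Lambda$ do not involve $\chi$.
\end{proof}

Passing to dual spaces, one recovers the bound of \cite[Theorem D]{AGM} on
equivariant distributions in the case of tempered characters.

\subsection{Non-tempered characters}

\begin{prop}
Let $\bH$ be linear, and let $\chi$ be a continuous character of $H$ that is
not tempered. Then $\fh V=V$. Hence for linear $\bH$, Theorem \ref{thm:main}
holds for all continuous characters.
\end{prop}

\begin{proof}
Take a Levi decomposition $H=N\rtimes L$, and let $\fn=\operatorname{Lie}N$.
All characters of the reductive group $L$ are tempered, and so are the unitary
characters of the unipotent group $N$. Hence
$\operatorname{Re}d\chi(\xi)\ne0$ for some $\xi\in\fn$. The kernel of
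$\operatorname{Re}d\chi$ on $\fn$ is an ideal of codimension one. Let
$N'\subset N$ be the corresponding subgroup. Then
$(s,n,l)\mapsto\exp(s\xi)nl$ is a Nash diffeomorphism
$\R\times N'\times L\to H$.

In these coordinates $\xi$ acts on $\Sc(H\times B)\otimes\chi$ as
$d\chi(\xi)-\partial/\partial s$. The Fourier transform in $s$ shows that this
operator is onto on $\Sc(\R\times U)$ for each cell
$U\subset N'\times L\times B$. So it is onto on $\Sc(H\times B)$. Steps 1 and 2
above did not use temperedness, and applying $A$ gives
$\Sc(W,\cE)\subset\fh V$. Finitely many of the sets $W$ cover $X$, so
$\fh V=V$.
\end{proof}

\end{document}
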